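\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\title{Time scales of validity of the Floquet--Magnus expansion for unbounded operators}
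\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded Hamiltonian of period $T$, the $L$th truncation of the Floquet--Magnus expansion reproduces the stroboscopic dynamics with an error of order $|t|T^{L+1}$ at all times $t$. We determine how far this estimate extends to unbounded Hamiltonians acting on the smooth vectors of a reference operator. For every $\gamma\neq1$ we give a necessary and sufficient condition on an operator $A$ for the estimate to hold up to times $T^{-\gamma}$ for all drives with average $A$. For $\gamma>1$ it is a Diophantine condition on the spectrum of $A$, and the estimate then holds for all times. This covers drives of arbitrary order with an elliptic average. We also prove the estimate for all times in the interaction picture, with no relative bound on the interaction. We assume no regularity of the propagator, no time-reversal symmetry, and no self-adjoint extension of the effective Hamiltonian.
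\end{abstract}

\tableofcontents

\section{Introduction}

A quantum system driven with a short period $T$ is commonly described by a time-independent effective Hamiltonian. The Floquet--Magnus (FM) expansion \cite{BCOR,COR} provides such Hamiltonians as polynomials $F_L=\sum_{l\le L}T^lF^{[l]}$, whose leading coefficient is the time average $A$ of the drive. To use them, one has to know for how long they remain accurate. For bounded drives, Dey, Lonigro, Yuasa and Burgarth \cite{DLYB} proved bounds of the form
\begin{equation}\label{eq:bounded}
 \norm{U^{(T)}(t)-\e^{-\iu tF_L}}\le C\bigl(\dist(t,T\Z)+|t|\,T^{L+1}\bigr),\qquad t\in\R,
\end{equation}
where $U^{(T)}$ is the propagator. The expansion need not converge.

For unbounded operators, the case $L=0$ has been studied in models of light--matter interaction \cite{BLP,BFHL,RBL}. There are also results on Magnus integrators \cite{HL} and on stroboscopic averaging in Banach spaces \cite{CCMM}. The general theory at all orders is due to Burgarth, Hillier, Lonigro and Richter \cite{BHLR}. On smooth vectors, they obtain an error $O(T)$ at a fixed time, and $O(T^{L+2})$ after a fixed number of periods. Their proof gives the analogue of \eqref{eq:bounded} on compact time intervals. It assumes that the exact propagator exists and preserves smoothness, uniformly as $T\to0$. It also needs a self-adjoint extension of $F_L$, which they obtain from a time-reversal conjugation. Magnot \cite{Magnot} has since shown that the FM coefficients are limits of those of spectrally truncated drives.

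The statement one would like is that \eqref{eq:bounded} holds on smooth vectors, for all times, with none of these hypotheses. We show that this is false and identify what is needed. The answer depends on the time scale (Theorem~\ref{th:main}).
\begin{itemize}
\item For times $T^\delta$, $\delta>0$, nothing is needed.
\item For bounded times, the group generated by $A$ must preserve smoothness.
\item For times $T^{-\gamma}$, $0<\gamma<1$, it must do so uniformly in time.
\item For times $T^{-\gamma}$, $\gamma>1$, levels of $A$ with very different reference energies must not be exceptionally close. In that case the estimate holds for all times.
\end{itemize}
Each condition is sufficient for every drive with average $A$. If it is violated, the estimate fails for some drive with that average. We do not characterise the borderline exponent $\gamma=1$, and we do not address convergence of the FM series.

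The estimate for all times rests on an operator that almost commutes with $F_L$. Almost conserved quantities are a familiar tool in asymptotic perturbation theory \cite{Nenciu}, in prethermalisation \cite{ADHH} and in bounds on Sobolev norms \cite{BGMR}; see also \cite{FLV} on robust symmetries. We use one to turn an arbitrary weak solution into a smooth approximate solution. This requires no commutator estimates and no restriction on the order of the drive.

Section~\ref{sec:main} states the results. Section~\ref{sec:reduction} reduces them to an autonomous problem. Sections~\ref{sec:short} and~\ref{sec:all} prove the estimates, and Section~\ref{sec:nec} proves that the conditions are necessary. Examples are given in Section~\ref{sec:ex}.

\section{Main results}\label{sec:main}

\subsection{General setting}

Let $H_0$ be a self-adjoint operator on a separable Hilbert space $\HH$, whose inner product is antilinear in the first argument. Put $\Lambda=(4+H_0^2)^{1/2}$ and $\norm\psi_m=\norm{\Lambda^m\psi}$ for $m\in\R$. These norms define a scale of Hilbert spaces $\HH_m$ and the Fr\'echet space $\DD=\mathcal C^\infty(H_0)=\bigcap_m\HH_m$. Throughout, $0<T\le1$.

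\begin{definition}
A \emph{drive} is a $1$-periodic family $(H(\theta))_{\theta\in\R}$ of symmetric operators $\DD\to\DD$ such that $\theta\mapsto H(\theta)\psi$ is continuous in $\DD$ for every $\psi\in\DD$. Its \emph{average} is $A=\int_0^1H(\theta)\dd\theta$.
\end{definition}

These are Properties A.1, A.3, A.7 and A.8 of \cite{BHLR}. By the closed graph and Banach--Steinhaus theorems, a drive is equicontinuous on $\DD$, which is Property A.5. We do not assume the remaining Properties A.2, A.4, A.6 (on the propagator) and A.9 (the conjugation).

Let $\mathsf U(\theta)$ be the formal power series in $T$ that solves $\iu\mathsf U'=TH\mathsf U$, $\mathsf U(0)=1$. Its coefficients are the Dyson integrals, which map $\DD$ to $\DD$. Define
\begin{equation}
 \mathsf F=\frac{\iu}{T}\log\mathsf U(1)=\sum_{l\ge0}T^lF^{[l]},\qquad F_L=\sum_{l=0}^LT^lF^{[l]}.
\end{equation}
Then $F^{[0]}=A$, and each $F^{[l]}$ is symmetric because $\mathsf U$ is formally unitary. Magnus' formula is an identity of formal power series \cite{BCOR}. Hence the $F^{[l]}$ are the usual integrals of nested commutators, and $F_L$ is the operator $H^{(T)}_{\mathrm{FM},L}$ of \cite{BHLR}.

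Neither $H(t/T)$ nor $F_L$ need generate a unique unitary evolution. We therefore use the following notion.

\begin{definition}
Let $K(t)$ be symmetric operators on $\DD$. A \emph{weak solution} for $K$ with datum $\psi\in\HH$ is a map $u\colon\R\to\HH$ with $u(0)=\psi$, $\norm{u(t)}\le\norm\psi$, and
\[
 \iu\frac{\mathrm d}{\mathrm dt}\ip\phi{u(t)}=\ip{K(t)\phi}{u(t)}\qquad(\phi\in\DD,\ t\in\R).
\]
\end{definition}

In our setting weak solutions always exist (Lemma~\ref{lem:weak}). They include the orbits of the propagators considered in \cite{BHLR}, and the orbits generated by any self-adjoint extension of $F_L$.

\begin{definition}
A drive \emph{satisfies the FM bound on the time scale $T^{-\gamma}$} if, for all $L\in\mathbb N_0$ and $\tau>0$, there are $C$ and $m$ such that
\begin{equation}\label{eq:FM}
 \norm{u(t)-w(t)}\le C\bigl(\dist(t,T\Z)+|t|\,T^{L+1}\bigr)\norm\psi_m\qquad\text{for }|t|\le\tau T^{-\gamma}.
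\end{equation}
Here $T\in(0,1]$ and $\psi\in\DD$ are arbitrary, and $u$ and $w$ are any weak solutions with datum $\psi$ for $H(t/T)$ and $F_L$, respectively. For $\gamma=\infty$ we require \eqref{eq:FM} for all $t\in\R$.
\end{definition}

\subsection{The time scales of validity}

\begin{definition}\label{def:nonres}
A symmetric operator $A\colon\DD\to\DD$ is \emph{nonresonant} if it is essentially self-adjoint and the following holds. There are a Borel set $\Sigma\subseteq\R$ carrying the spectral measure of $\bar A$, a Borel function $f\colon\Sigma\to[2,\infty)$, and $\nu\ge2$, such that $\DD=\mathcal C^\infty(f(\bar A))$ and
\begin{equation}\label{eq:nonres}
 |\lambda-\mu|\ge f(\mu)^{-\nu}\qquad\text{whenever }\lambda,\mu\in\Sigma\text{ and }f(\mu)\ge f(\lambda)^\nu.
\end{equation}
\end{definition}

One should think of $f(\lambda)$ as the reference energy of the level $\lambda$. Levels of comparable reference energy may be arbitrarily close, and continuous spectrum is allowed.

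\begin{maintheorem}\label{th:main}
Let $A\colon\DD\to\DD$ be symmetric, and consider the assertion that every drive with average $A$ satisfies the FM bound on the time scale $T^{-\gamma}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\gamma<0$, the assertion is always true.
\item For $\gamma=0$, it is true if and only if $A$ is essentially self-adjoint and $\e^{-\iu t\bar A}\DD\subseteq\DD$ for all $t$.
\item For $0<\gamma<1$, it is true if and only if $A$ is essentially self-adjoint and the orbit $\{\e^{-\iu t\bar A}\psi:t\in\R\}$ of every $\psi\in\DD$ is a bounded subset of $\DD$.
\item For $1<\gamma\le\infty$, it is true if and only if $A$ is nonresonant.
\end{enumerate}
\end{maintheorem}

Part (i) with $\gamma=-1$ gives the $O(T^{L+2})$ estimate of \cite[Theorem~3]{BHLR} for every drive. The hypotheses of that theorem imply the condition in (ii), by Proposition~\ref{prop:compare}, so its $O(T)$ estimate is contained in (ii). The power $T^{L+1}$ in \eqref{eq:FM} is optimal (Remark~\ref{rem:sharp}).

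\subsection{Elliptic averages and the interaction picture}

\begin{maintheorem}\label{th:classes}
A drive satisfies the FM bound for all times in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Its average is \emph{elliptic}: $A$ is essentially self-adjoint and $\mathcal C^\infty(\bar A)=\DD$. This holds, in particular, if $H_0^m(H(\theta)-H_0)$ is infinitesimally $H_0^{m+1}$-bounded, uniformly in $\theta$, for every $m\in\mathbb N_0$.
\item It has the form $H(\theta)=\e^{\iu\theta H_0}V\e^{-\iu\theta H_0}$ with a symmetric $V\colon\DD\to\DD$.
\end{enumerate}
\end{maintheorem}

These cases include both concrete classes treated in \cite{BHLR}. The last condition in (a) is one of the six hypotheses made there for Hamiltonians with constant domain. The constants obtained there for that class grow exponentially in time. In case (b), \cite{BHLR} assumes a conjugation and that $H_0^mV$ is infinitesimally $H_0^{m+1}$-bounded. Under those assumptions a bound linear in time can be read off from their proofs. Here $V$ is arbitrary.

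\section{Reduction to an autonomous problem}\label{sec:reduction}

We work with operators $X\colon\DD\to\DD$ that have a formal adjoint $X^\dagger\colon\DD\to\DD$. For a family of such operators, we write $X=\OO(\varepsilon)$ if for every $m$ there are $m'$ and $C$, independent of the parameters of the family, such that
\[
 \norm{X\psi}_m+\norm{X^\dagger\psi}_m\le C\varepsilon\norm\psi_{m'}\qquad(\psi\in\DD).
\]
Then $X$ extends to maps $\HH_{m'}\to\HH_m$ and $\HH_{-m}\to\HH_{-m'}$ of norm at most $C\varepsilon$. Also $\OO(\varepsilon)\OO(\varepsilon')=\OO(\varepsilon\varepsilon')$. Derivatives and integrals of operators are taken strongly on $\DD$. We write $\Pi_R$ for the spectral projection onto $\{\Lambda\le R\}$.

The proof of the first lemma is the weak--strong argument of fluid mechanics \cite{Serrin}.

\begin{lemma}\label{lem:weak}
Let $K(t)=\OO(1)$ be symmetric and strongly continuous, and choose $k\ge0$ with $\norm{K(t)\phi}\le C\norm\phi_k$. Every $\psi\in\HH$ is the datum of a weak solution. If $u$ is any such solution and $y\in C^1(I;\HH_k)$, where $I\ni0$ is an interval, then
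\begin{equation}\label{eq:ws}
 \norm{u(t)-y(t)}\le\norm{\psi-y(0)}+\Bigl|\int_0^t\norm{\iu y'(s)-K(s)y(s)}\dd s\Bigr|,\qquad t\in I.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_R$ be the evolution of $\Pi_R\psi$ under the bounded self-adjoint operators $\Pi_RK(t)\Pi_R$. Then $\norm{u_R(t)}\le\norm\psi$ and $\iu\ip\phi{u_R}'=\ip{K\Pi_R\phi}{u_R}$ for $\phi\in\DD$. By the Arzel\`a--Ascoli theorem, a sequence $u_R$ with $R\to\infty$ converges weakly at every $t$. The limit is a weak solution.

Next, the equation for $u$ extends by density to $\phi\in\HH_k$. With $r=\iu y'-Ky$, we get $\ip yu'=\iu\ip ru$ and $(\norm y^2)'=2\operatorname{Re}\iu\ip ry$. The function
\[
 \Phi=\norm\psi^2-2\operatorname{Re}\ip yu+\norm y^2
\]
satisfies $\Phi\ge\norm{u-y}^2$ and $\Phi(0)=\norm{\psi-y(0)}^2$. Moreover $|\Phi'|\le2\norm r\norm{u-y}\le2\norm r\sqrt\Phi$. Integration gives \eqref{eq:ws}.
\end{proof}

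\begin{proposition}\label{prop:reduction}
Fix a drive, an order $L$, and intervals $I_T\ni0$. Suppose that for every $m$ there are $m'$, $C$ and $T_0>0$ with the following property. For $\psi\in\DD$ and $T\le T_0$ there is $v\in C^1(I_T;\HH_m)$ such that, on $I_T$,
\begin{equation}\label{eq:approx}
 \norm{v(t)}_m+\frac{\norm{\iu v'(t)-F_Lv(t)}_m}{T^{L+1}}+\frac{\norm{v(0)-\psi}}{T^{L+2}}\le C\norm\psi_{m'}.
\end{equation}
Then the inequality in \eqref{eq:FM} holds for $t\in I_T$ and all $T\le1$.
\end{proposition}

\begin{proof}
We use the formal Floquet factorisation \cite{COR}. Put $\mathsf P(\theta)=\mathsf U(\theta)\e^{\iu\theta T\mathsf F}$. Since $\mathsf U(\theta+1)=\mathsf U(\theta)\mathsf U(1)$, this series is $1$-periodic. It satisfies $\mathsf P(0)=1$ and $\iu\mathsf P'=T(H\mathsf P-\mathsf P\mathsf F)$. Its truncation $P$ after the power $T^{L+1}$ therefore obeys
\[
 \frac\iu TP'-HP+PF_L=\OO(T^{L+1}),\qquad P(\theta)-1=\OO\bigl(T\dist(\theta,\Z)\bigr).
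\]
Take $m$ large and put $y(t)=P(t/T)v(t)$. Then $y(0)=v(0)$ and
\[
 \iu y'-H(t/T)y=\Bigl(\frac\iu TP'-HP+PF_L\Bigr)v+P(\iu v'-F_Lv).
\]
Apply \eqref{eq:ws} to the pairs $(u,y)$ and $(w,v)$, and estimate $y-v$ by the bound on $P-1$. This gives
\[
 \norm{u(t)-w(t)}\le C\bigl(\dist(t,T\Z)+(T+|t|)T^{L+1}\bigr)\norm\psi_{m'},
\]
which is the claim for $|t|\ge T/2$ and $T\le T_0$. In the remaining cases it suffices to know that $\norm{u(t)-w(t)}\le C|t|\norm\psi_k$. This follows from \eqref{eq:ws} with $y\equiv\psi$.
\end{proof}

\section{Times shorter than the driving frequency}\label{sec:short}

Let $A_0$ be $0$ or $A$, and put $B=F_L-A_0$. Suppose that $W_0(t)=\e^{-\iu t\bar A_0}$ is $\OO(1)$ on a symmetric interval. By interpolation its orbits are continuous in $\DD$, and hence $C^1$. Define the truncated Dyson series
\[
 W_{j+1}(t)=-\iu\int_0^tW_0(t-s)BW_j(s)\dd s,\qquad W=\sum_{j=0}^JW_j.
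\]
By associativity of convolution, also $W_{j+1}(t)=-\iu\int_0^tW_j(s)BW_0(t-s)\dd s$. Differentiating both formulas gives
\begin{equation}\label{eq:dyson}
 \iu W'=F_LW-BW_J=WF_L-W_JB.
\end{equation}
If $B=\OO(\beta)$, then $W_j(t)=\OO(|\beta t|^j)$.

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(i)} and of sufficiency in \textup{(ii)} and \textup{(iii)}]
We verify \eqref{eq:approx} for $v(t)=W(t)\psi$ and $|t|\le\tau T^{-\gamma}$.

For (i), take $A_0=0$. Then $W=\OO(1)$ and $BW_J=\OO(T^{J|\gamma|})$, so it suffices to choose $J|\gamma|\ge L+1$.

For (ii) and (iii), take $A_0=A$, so that $B=\OO(T)$. In case (iii), $W_0=\OO(1)$ on $\R$ by the Banach--Steinhaus theorem. In case (ii), each $W_0(t)$ is continuous on $\DD$ by the closed graph theorem. For fixed $m$, the sets
\[
 \{t:\norm{W_0(t)\phi}_m\le k\norm\phi_k\text{ for all }\phi\in\DD\},\qquad k\in\mathbb N,
\]
thus cover $\R$. They are closed, because $\norm\cdot_m$ is lower semicontinuous on $\HH$. By Baire's theorem, one of them contains an interval. Finitely many translates of this interval cover $[-\tau,\tau]$, so $W_0=\OO(1)$ there by the group law. In both cases $W=\OO(1)$ and $BW_J=\OO(T^{1+J(1-\gamma)})$, and we choose $J(1-\gamma)\ge L$.
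\end{proof}

\begin{remark}\label{rem:sharp}
Fix $q\in\Z$ and apply (i) at order $L+1$. By \eqref{eq:ws}, the weak solutions for $F_L$ and $F_{L+1}$ agree at time $qT$ with their Taylor polynomials of degree $L+2$, up to $O(T^{L+3})$. Hence
\[
 u(qT)-w(qT)=-\iu qT^{L+2}F^{[L+1]}\psi+O(T^{L+3}).
\]
So the power of $T$ in \eqref{eq:FM} cannot be raised unless $F^{[L+1]}=0$.
\end{remark}

The next lemma is a version of Nelson's invariant domain argument \cite[Theorem~VIII.10]{RS}.

\begin{lemma}\label{lem:nelson}
Suppose that every $\psi\in\DD$ is the datum of a weak solution $z$ for $A$ that is locally bounded in $\DD$. Then $A$ is essentially self-adjoint and $z(t)=\e^{-\iu t\bar A}\psi$.
\end{lemma}

\begin{proof}
The equation shows that $z$ is locally Lipschitz in $\HH$. By interpolation it is continuous in $\DD$, so it is $C^1$ with $\iu z'=Az$. If $A^*\xi=\pm\iu\xi$, then $\ip\xi{z(t)}=\e^{\mp t}\ip\xi\psi$. This is bounded on $\R$, so $\xi\perp\DD$ and $\xi=0$. The formula for $z$ follows from \eqref{eq:ws}.
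\end{proof}

\begin{proposition}\label{prop:compare}
If a drive and its propagators satisfy Properties A.2, A.4 and A.6 of \cite{BHLR}, then its average satisfies the condition in Theorem~\ref{th:main}\textup{(ii)}.
\end{proposition}

\begin{proof}
These properties imply that, for $\psi\in\DD$, the function $u_T(t)=U^{(T)}(t)\psi$ solves the Schr\"odinger equation and stays bounded in every $\HH_m$, locally uniformly in $t$, as $T\to0$. So $u_T'$ is locally bounded in $\HH$, and a sequence $u_T$ converges weakly at every $t$. The limit $z$ is locally bounded in $\DD$. For $\phi\in\DD$, the function $s\mapsto(H(s/T)-A)\phi$ has a primitive of size $O(T)$. Integrating by parts, we find $\int_0^t\ip{(H(s/T)-A)\phi}{u_T(s)}\dd s\to0$. Thus $z$ is a weak solution for $A$, and Lemma~\ref{lem:nelson} applies.
\end{proof}

\section{Estimates for all times}\label{sec:all}

\subsection{Smoothing by an almost conserved quantity}

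\begin{proposition}\label{prop:smooth}
Fix a drive and an order $L$. Suppose that there are $\kappa,\alpha>0$ and, for small $T$, operators $G=G_0+G_1$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_0$ commutes with $\Lambda$, and $\Lambda^\kappa G_0$ and $\Lambda^{-1}G_0^{-1}$ are bounded on $\HH$, uniformly in $T$.
\item $G_1=\OO(T^\alpha)$ and $[F_L,G]=\OO(T^{L+1})$.
\end{enumerate}
Then the inequality in \eqref{eq:FM} holds for all $t\in\R$.
\end{proposition}

\begin{proof}
Write $F=F_L$, and fix $J$ with $\alpha(J+1)\ge L+2$. Consider a product of $n$ factors, of which at most $J+1$ are taken from $G_1$, $[F,G_1]$ and $[F,G]$, while the others equal $G_0$. We claim that, given $m$, such a product maps $\HH_{-m}$ to $\HH_m$ once $n$ is large. Its norm is then at most a constant times the product of the orders $T^\alpha$ or $T^{L+1}$ of the exceptional factors.

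Indeed, the product contains a run of at least $(n-J-1)/(J+2)$ consecutive factors $G_0$. Powers of $G_0$ lose no regularity. So there is $m_1$, independent of $n$, such that the part to the left of the run maps $\HH_{m_1}\to\HH_m$, and the part to the right maps $\HH_{-m}\to\HH_{-m_1}$. For large $n$, the run maps $\HH_{-m_1}\to\HH_{m_1}$. This proves the claim.

Let $Z_j$ be the sum of all products with $j$ factors $G_1$ and $n-j$ factors $G_0$. Let $Z_j'$ be the sum of all products with $j$ factors $G_1$, one factor $[F,G]$, and $n-j-1$ factors $G_0$. Define $Z_j''$ in the same way with $[F,G_1]$ in place of $[F,G]$, and put $Z''_{-1}=0$. Since $[F,G_0]=[F,G]-[F,G_1]$, the Leibniz rule gives $[F,Z_j]=Z_j'-Z_j''+Z_{j-1}''$. For $Z=\sum_{j\le J}Z_j$ we obtain
\[
 [F,Z]=\sum_{j\le J}Z_j'-Z_J''.
\]
By the claim, for any $m$ we can fix $n$ such that
\begin{equation}\label{eq:Z}
 \norm Z_{\HH_{-m}\to\HH_m}\le C,\qquad\norm{[F,Z]}_{\HH_{-m}\to\HH_m}\le CT^{L+1}.
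\end{equation}

Put $\tilde G=\sum_{j\le J}(-G_0^{-1}G_1)^jG_0^{-1}$. Then $\tilde G=\OO(1)$ and $G\tilde G=1+\OO(T^{L+2})$. Since $Z=G^n+\OO(T^{L+2})$, it follows that $Z\tilde G^n=1+\OO(T^{L+2})$.

Let $\tilde w$ be any weak solution for $F$ with datum $\tilde G^n\psi$, and set $v=Z\tilde w$. For large $m$, the equation shows that $\tilde w\in C^1(\R;\HH_{-m})$ and $\iu\tilde w'=F\tilde w$. Hence $v\in C^1(\R;\HH_m)$, and
\[
 \iu v'-Fv=[Z,F]\tilde w,\qquad v(0)=Z\tilde G^n\psi.
\]
For all $t$ we have $\norm{\tilde w(t)}\le\norm{\tilde G^n\psi}\le C\norm\psi_{m'}$. So \eqref{eq:Z} gives \eqref{eq:approx} on $\R$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\subsection{Nonresonant averages}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:main}\textup{(iv)}]
By the closed graph theorem, $f(\bar A)$ and $\Lambda$ define the same topology on $\DD$. The notation $\OO$ and the FM bound depend only on this topology, so we may take $\Lambda=f(\bar A)$. Then $\e^{-\iu t\bar A}$ is unitary on every $\HH_m$. Since $A$ is continuous on $\DD$, after removing a spectral null set we have $|\lambda|\le Cf(\lambda)^k$ on $\Sigma$ for some $k\ge0$.

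Put $S=T^{-1/4}$, $R=S^{1/(\nu+k+2)}$ and $\Sigma_R=\{f\le R\}$. The set $\Sigma_R$ is nonempty for small $T$. Define
\[
 \ell(x)=\sup_{\mu\in\Sigma_R}\bigl(f(\mu)^{-1}-R^\nu|x-\mu|\bigr)_+,\qquad x\in\R.
\]
This function is $R^\nu$-Lipschitz, takes values in $[0,\frac12]$, and is supported in $|x|\le CR^k$. Let $\lambda\in\Sigma_R$. If $\mu$ gives a positive term in $\ell(\lambda)$, then $|\lambda-\mu|<R^{-\nu}\le f(\lambda)^{-\nu}$. By \eqref{eq:nonres}, this forces $f(\lambda)<f(\mu)^\nu$. Therefore
\begin{equation}\label{eq:ell}
 f^{-1}\le\ell\le f^{-1/\nu}\quad\text{on }\Sigma_R.
\end{equation}

Let $\rho$ be a real Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Let $h$ be the convolution of $\ell$ with $S\rho(S\,\cdot)$. For small $T$ we have $|h-\ell|\le CR^\nu/S\le1/(2R)$. Moreover,
\[
 h(x)=\int_{-S}^S\hat h(s)\e^{-\iu sx}\dd s,\qquad\int|\hat h|\le CR^kS\le CT^{-1/2}.
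\]
With $W$ as in Section~\ref{sec:short} for $A_0=A$, define
\[
 G=\int_{-S}^S\hat h(s)W(s)\dd s,\qquad G_0=h(\bar A)\Pi_R+\Lambda^{-1}(1-\Pi_R).
\]
By \eqref{eq:ell}, $\frac12\Lambda^{-1}\le G_0\le\frac32\Lambda^{-1/\nu}$. This is hypothesis (i) of Proposition~\ref{prop:smooth}.

For $|s|\le S$ we have $W(s)=\e^{-\iu s\bar A}+\OO(T^{3/4})$, so $G=h(\bar A)+\OO(T^{1/4})$. Since $1-\Pi_R=\OO(R^{-N})$ for every $N$, we get $G-G_0=\OO(T^{1/4})$. Finally, \eqref{eq:dyson} gives
\[
 [F_L,W(s)]=[B,W_J(s)]=\OO(T^{1+3J/4}),\qquad|s|\le S.
\]
For large $J$ it follows that $[F_L,G]=\OO(T^{L+1})$. Proposition~\ref{prop:smooth} now applies.
\end{proof}

\subsection{Elliptic averages and the interaction picture}

\begin{proof}[Proof of Theorem~\ref{th:classes}]
(a) An elliptic operator is nonresonant with $f(\lambda)=2+|\lambda|$ and $\nu=2$. Indeed, $f(\mu)\ge f(\lambda)^2$ implies $|\lambda-\mu|\ge f(\mu)-f(\lambda)\ge2$.

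Under the last condition in (a), $H_0^m(A-H_0)$ is infinitesimally $H_0^{m+1}$-bounded for every $m$. Expanding the product shows that $A^m-H_0^m$ is infinitesimally $H_0^m$-bounded on $\DD$. By the Kato--Rellich theorem, $A^m$ is essentially self-adjoint on $\DD$, and its closure has the domain of $H_0^m$. That closure is $\bar A^m$, so $A$ is elliptic.

(b) Put $I=H_0+TV$. Since $H'=\iu[H_0,H]$, the formal series
\[
 \mathsf Z(\theta)=\bigl(H_0+TH(\theta)\bigr)\mathsf U(\theta)-\mathsf U(\theta)I
\]
solves $\iu\mathsf Z'=TH\mathsf Z$ with $\mathsf Z(0)=0$. Hence it vanishes. As $H(1)=V$, the operator $I$ commutes with $\mathsf U(1)$, and therefore with $\mathsf F$. Comparing coefficients gives $[F_L,I]=T^{L+1}[F^{[L]},V]$.

Let $G_0=(H_0+\iu)^{-1}$ and $G=\sum_{j\le L}(-TG_0V)^jG_0$. Then $G$ is a two-sided inverse of $I+\iu$ up to $\OO(T^{L+1})$. Thus $[F_L,G]=\OO(T^{L+1})$, and Proposition~\ref{prop:smooth} applies with $\kappa=\alpha=1$.
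\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

Throughout this section $\gamma\ge0$, and every drive with average $A$ is assumed to satisfy the FM bound on the time scale $T^{-\gamma}$.

\subsection{Pulse sequences}

Given symmetric operators $X_1,\dots,X_N\colon\DD\to\DD$, the \emph{pulse sequence} $(X_1,\dots,X_N)$ is the drive $\sum_j\beta_j(\theta)X_j$. Here $\beta_j\ge0$ is smooth and $1$-periodic, has integral $1$ over a period, and is supported modulo $1$ in $(\frac{j-1}N,\frac jN)$. The average is $\sum_jX_j$, and formally
\[
 \mathsf U(1)=\e^{-\iu TX_N}\cdots\e^{-\iu TX_1}.
\]
If the $X_j$ are essentially self-adjoint, concatenating their unitary groups gives a propagator whose orbits are weak solutions.

The next lemma shows that the FM bound forces the dynamics to stay smooth.

\begin{lemma}\label{lem:kick}
Let $(0,0,X_3,\dots,X_N)$ have average $A$, and let $p,\tau>0$. There are $C$ and $m$ such that every weak solution $u$ for this drive, with period $T$ and datum $\psi\in\DD$, satisfies
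\[
 \norm{\Pi_{T^{-1/p}}\,u(qT)}_p\le C\norm\psi_m\qquad\text{for }q\in\Z,\quad|q|T\le\min(\tau T^{-\gamma},T^{-2}).
\]
\end{lemma}

\begin{proof}
The drive $(\Lambda^p,-\Lambda^p,X_3,\dots,X_N)$ has the same series $\mathsf U(1)$, and hence the same $F_L$. Put $\sigma(\theta)=\int_0^\theta(\beta_1-\beta_2)$. The solution $u$ is constant during the first two pulses of each period, and $\sigma$ vanishes during the others. So
\[
 \tilde u(t)=\e^{-\iu T\sigma(t/T)\Lambda^p}u(t)
\]
is a weak solution for the new drive. Apply \eqref{eq:FM} with $L=2$ to $u$ and $\tilde u$, with the same $w$, at time $t=(q+1/N)T$. The triangle inequality gives
\[
 \norm{(\e^{-\iu T\Lambda^p}-1)u(qT)}\le CT\norm\psi_m.
\]
Now use $|\e^{-\iu x}-1|\ge x/2$ for $0\le x\le1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:main}\textup{(ii)} and \textup{(iii)}]
Let $z$ be a weak solution for $A$ with datum $\psi\in\DD$. Then $u(t)=z\bigl(T\int_0^{t/T}\beta_3\bigr)$ is a weak solution for the pulse sequence $(0,0,A)$, and $u(qT)=z(qT)$. Fix $t\ne0$, apply Lemma~\ref{lem:kick} with $T=|t|/n$ and $q=\pm n$, and let $n\to\infty$. We obtain $\norm{z(t)}_p\le C\norm\psi_m$. If $\gamma=0$, this holds for $|t|\le\tau$. If $\gamma>0$, it holds for all $t$ with the same constant. Since $p$ is arbitrary, Lemma~\ref{lem:nelson} completes the proof.
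\end{proof}

\subsection{An energy scale commuting with the average}

From now on $\gamma>1$. Decreasing $\gamma$ if necessary, we assume $\gamma\le2$. By part (iii), $A$ is essentially self-adjoint and $\e^{-\iu t\bar A}=\OO(1)$ on $\R$. We write $E_\Delta$ for the spectral projections of $\bar A$.

We average the norms over the group, as in \cite{Nagy}. By duality and the group law, for every $m\ge0$ there are $m',m''\ge0$ with
\[
 c\norm\phi_{-m''}\le\norm{\e^{-\iu t\bar A}\phi}_{-m'}\le C\norm\phi_{-m}\qquad(t\in\R,\ \phi\in\HH).
\]
Let $M$ be a weak cluster point of $\frac1{2\tau}\int_{-\tau}^\tau\e^{\iu t\bar A}\Lambda^{-2m'}\e^{-\iu t\bar A}\dd t$ as $\tau\to\infty$. It commutes with $\bar A$, and
\[
 c\norm\phi_{-m''}\le\norm{M^{1/2}\phi}\le C\norm\phi_{-m}.
\]
Hence $\norm{E_\Delta\phi}_{-m''}\le C\norm\phi_{-m}$. By duality,
\begin{equation}\label{eq:proj}
 E_\Delta=\OO(1)\quad\text{uniformly in the Borel set }\Delta.
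\end{equation}
Now take $m=1$, and let $Q\ge2$ be a multiple of $M^{-1/2}$. This operator commutes strongly with $\bar A$. With $p=m''$, which we may take positive,
\begin{equation}\label{eq:Q}
 \norm\phi_{-p}\le C\norm{Q^{-1}\phi},\qquad\norm\phi_1\le C\norm{Q\phi}.
\end{equation}
Let $\mathcal S\subseteq\R\times[2,\infty)$ be the support of the joint spectral measure of $(\bar A,Q)$.

\begin{lemma}\label{lem:states}
There are constants $C$, $C_k$, $a_k\ge0$ with the following property. If $r\ge2$ and the joint spectral projection of $\Delta\times[r/2,2r]$ is nonzero, then $\Ran E_\Delta$ contains a unit vector $\phi$ with
\[
 \norm\phi_{-p}\le C/r,\qquad\norm\phi_k\le C_kr^{a_k}\quad\text{for all }k\ge0.
\]
\end{lemma}

We call such a vector a \emph{state at level $r$}.

\begin{proof}
Take a unit vector $\zeta$ in the range of the joint projection. By \eqref{eq:Q}, $\norm\zeta_1\le C'r$ and $\norm\zeta_{-p}\le C'/r$, with $C'\ge1$. Put $\phi_0=E_\Delta\Pi_{C'r^2}\zeta$. Then $\norm{\phi_0-\zeta}\le1/r\le1/2$. By \eqref{eq:proj}, $\norm{\phi_0}_k\le C_kr^{a_k}$. Normalise $\phi_0$.
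\end{proof}

\subsection{Resonant transfer of energy}

\begin{proposition}\label{prop:sep}
There is $\nu\ge2$ such that any two points $(\lambda,r),(\mu,R)\in\mathcal S$ with $R\ge r^\nu$ satisfy $|\lambda-\mu|\ge R^{-\nu}$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $(\lambda_n,r_n),(\mu_n,R_n)\in\mathcal S$ with
\[
 R_n>r_n^n,\qquad|\lambda_n-\mu_n|<R_n^{-n}.
\]
These inequalities survive small perturbations of the points, and passage to a relabelled subsequence. Note that $R_n>2^n$. We construct one drive that moves a state at low level to a state at level $R_n$, for every large $n$.

\emph{Step 1: choice of the states.} After modifying the sequence, we find unit vectors $\phi_n,\chi_n$ whose spectral supports for $\bar A$ lie within $2R_n^{-n}$ of $\lambda_n$, and which satisfy
\begin{equation}\label{eq:pairs}
 \norm{\phi_n}_k\le C_kR_n^{a_k/n},\qquad\norm{\chi_n}_k\le C_kR_n^{a_k},\qquad\norm{\chi_n}_{-p}\le R_n^{-1/2}.
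\end{equation}
In addition, one of the following will hold.
\begin{enumerate}
\item[(O)] The vectors $\phi_n,\chi_n$ together form an orthonormal system.
\item[(E)] All $\lambda_n$ equal one eigenvalue $\lambda_*$, and all $\phi_n$ equal one eigenvector for it. The $\chi_n$ are orthonormal, and the spectral support of each has positive distance from $\lambda_*$.
\end{enumerate}
We use the following consequence of Lemma~\ref{lem:states}. A state $\chi$ at level $R$ satisfies $|\ip\phi\chi|\le C\norm\phi_p/R$ for every $\phi\in\DD$.

Pass to a subsequence with $\lambda_n\to\lambda_*\in[-\infty,\infty]$. Let $\mathcal N=\ker(\bar A-\lambda_*)$, or $\mathcal N=\{0\}$ if $\lambda_*$ is infinite.

Suppose first that $Q$ is unbounded on $\mathcal N$. Choose states in $\mathcal N$ at levels $\varrho_1<\varrho_2<\dots$, with $\varrho_{j+1}>\varrho_j^j$, and apply the Gram--Schmidt procedure. Take each $\varrho_j$ so large that the overlaps with the preceding orthonormal vectors sum to at most $\varrho_j^{-2/3}$. Then the resulting vectors $e_j$ satisfy $\norm{e_j}_k\le C_k\varrho_j^{a_k}$ and $\norm{e_j}_{-p}\le\varrho_j^{-1/2}$, with larger constants $C_k$. We obtain \eqref{eq:pairs} and (O) by setting $\lambda_n=\lambda_*$, $R_n=\varrho_{2n}$, $\phi_n=e_{2n-1}$ and $\chi_n=e_{2n}$.

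Suppose next that $Q$ is bounded on $\mathcal N$. A point $(\lambda_*,r)\in\mathcal S$ with $r$ outside the spectrum of $Q|_{\mathcal N}$ is a limit of points of $\mathcal S$ off the line $\lambda=\lambda_*$. So we may assume that $\mu_n\ne\lambda_*$ for all $n$. For the same reason, we may assume that either $\lambda_n\ne\lambda_*$ for all $n$, or $\lambda_n=\lambda_*$ for all $n$ and $\mathcal N\neq\{0\}$. Surround each $\lambda_n$ and $\mu_n$ that differs from $\lambda_*$ by a closed interval that avoids $\lambda_*$ and has radius at most $R_n^{-n}$. Along a subsequence, intervals with different $n$ are disjoint.

If $\lambda_n\ne\lambda_*$, take states $\phi_n$ and $\chi_n$ at levels $r_n$ and $R_n$ in these intervals. Their overlap is at most $CR_n^{a_p/n-1}$. Orthonormalising $\chi_n$ against $\phi_n$ gives \eqref{eq:pairs} and (O) for large $n$. If $\lambda_n=\lambda_*$, choose $\chi_n$ as a state at level $R_n$ in the interval around $\mu_n$. Let all $\phi_n$ equal one unit vector in $\mathcal N\cap\DD$, which exists by \eqref{eq:proj}. This gives \eqref{eq:pairs} and (E).

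\emph{Step 2: the drive.} Put
\[
 \varepsilon=\frac{\gamma-1}4\le\frac14,\qquad T_n=R_n^{-n/4},\qquad b_n=T_n^\varepsilon,\qquad A_n=\bar A-\lambda_n.
\]
Let $\xi_n=0$ in case (O), and $\xi_n=-\iu A_n^{-1}\sum_{j<n}b_j^2\chi_j$ in case (E). Since $\xi_n$ depends only on earlier terms, we can choose a further subsequence inductively so that
\begin{equation}\label{eq:sparse}
 \norm{\xi_n}\le T_n^{-1/4},\qquad\sum_{j>n}b_j^2\le T_n.
\end{equation}
Define
\[
 X=\sum_nb_n\bigl(|\chi_n\rangle\langle\phi_n|+|\phi_n\rangle\langle\chi_n|\bigr),\qquad Y=\sum_nb_n|\chi_n\rangle\langle\chi_n|.
\]
For every $k$ we have $\sum_nb_nR_n^{a_k}<\infty$. So $X$ and $Y$ are bounded, self-adjoint, and map $\HH$ into $\DD$. The pulse sequence $(0,0,Y,X,-Y,-X,A)$ has average $A$. Its propagator over one period is $\e^{-\iu T\bar A}\Gamma$, where, in operator norm,
\[
 \Gamma=\e^{\iu TX}\e^{\iu TY}\e^{-\iu TX}\e^{-\iu TY}=1+T^2D+O(T^3),
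\]
\[
 D=[Y,X]=\sum_jb_j^2\bigl(|\chi_j\rangle\langle\phi_j|-|\phi_j\rangle\langle\chi_j|\bigr).
\]

\emph{Step 3: the transfer.} Take $T=T_n$. In this step $O(\cdot)$ refers to the norm of $\HH$ and is uniform in $n$. In both cases (O) and (E),
\[
 D\chi_n=-b_n^2\phi_n,\qquad D\phi_n=b_n^2\chi_n+\iu A_n\xi_n+O(T).
\]
Moreover, $A_n\phi_n$ and $A_n\chi_n$ are $O(T^4)$, while $A_nD\phi_n$ and $A_n^2\xi_n$ are $O(1)$. In particular,
\[
 \e^{-\iu TA_n}T\xi_n=T\xi_n-\iu T^2A_n\xi_n+O(T^3),
\]
and the middle term cancels the corresponding term of $T^2D\phi_n$. Put $U=\e^{-\iu TA_n}\Gamma$, $\omega=T^2b_n^2$ and $\tilde\phi=\phi_n+T\xi_n$. Using \eqref{eq:sparse}, we obtain
\[
 U\tilde\phi=\tilde\phi+\omega\chi_n+O(T^{11/4}),\qquad U\chi_n=\chi_n-\omega\tilde\phi+O(T^{11/4}).
\]
As $\omega^2\le T^4$, the vectors $y_j=\cos(j\omega)\tilde\phi+\sin(j\omega)\chi_n$ satisfy $Uy_j=y_{j+1}+O(T^{11/4})$. Let $q=\lfloor\pi/(2\omega)\rfloor$, so that $q\le2T^{-2-2\varepsilon}\le2T^{-5/2}$. Since $U$ is unitary, summing the errors gives
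\[
 U^q\phi_n=\chi_n+O(T^{1/4}).
\]

\emph{Step 4: the contradiction.} Up to a phase, $U^q\phi_n$ is the solution at time $qT$ with datum $\phi_n$. For large $n$ we have $qT\le\min(2T^{-\gamma},T^{-2})$. With $\Pi=\Pi_{T^{-1/p}}$, Lemma~\ref{lem:kick} and \eqref{eq:pairs} give
\begin{align*}
 |\ip{\chi_n}{U^q\phi_n}|&\le\norm{\chi_n}_{-p}\norm{\Pi U^q\phi_n}_p+\norm{(1-\Pi)\chi_n}\\
 &\le CR_n^{a_m/n-1/2}+CR_n^{a_p-n/4}.
\end{align*}
The right-hand side tends to $0$, whereas the left-hand side tends to $1$ by Step 3.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:main}\textup{(iv)}]
Let $\Sigma$ be the projection of $\mathcal S$ to the first coordinate, and put
\[
 f(\lambda)=\min\{r:(\lambda,r)\in\mathcal S\},\qquad\lambda\in\Sigma.
\]
The sets $\{f\le R\}$ are closed, so $\Sigma$ and $f$ are Borel, and $\Sigma$ carries the spectral measure. Proposition~\ref{prop:sep} gives \eqref{eq:nonres}. Applied with $\lambda=\mu$, it also shows that $f(\lambda)\le r\le f(\lambda)^\nu$ on $\mathcal S$. It remains to prove that $\DD=\mathcal C^\infty(f(\bar A))$.

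For $j\ge1$, let $E_j$ be the spectral projection of $\bar A$ onto $\{2^j\le f<2^{j+1}\}$. By \eqref{eq:Q},
\begin{equation}\label{eq:Ej}
 \norm\phi_{-p}\le C2^{-j}\norm\phi,\qquad\norm\phi_1\le C2^{j\nu}\norm\phi\qquad(\phi\in\Ran E_j).
\end{equation}
Let $\psi\in\DD$. Apply the interpolation inequality $\norm\phi^{k+p}\le\norm\phi_{-p}^k\norm\phi_k^p$ to $\phi=E_j\psi$. With \eqref{eq:proj} and \eqref{eq:Ej}, it gives $\norm{E_j\psi}\le C2^{-jk/p}\norm\psi_{k'}$ for every $k$. Hence $\psi\in\mathcal C^\infty(f(\bar A))$.

Conversely, \eqref{eq:Ej} gives $\norm{(1-\Pi_R)E_j}\le1/2$ for $R=2C2^{j\nu}$. Then $E_j\Pi_RE_j\ge\frac34E_j$. So every $\phi\in\Ran E_j$ has the form $E_j\Pi_R\xi$ with $\norm\xi\le2\norm\phi$. By \eqref{eq:proj}, $\norm\phi_k\le C_k2^{j\nu k'}\norm\phi$. If $\psi\in\mathcal C^\infty(f(\bar A))$, the series $\sum_jE_j\psi$ therefore converges in every $\HH_k$, and $\psi\in\DD$.
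\end{proof}

\section{Examples}\label{sec:ex}

In these examples $H_0$ is a harmonic oscillator, $\DD$ is the Schwartz space, and $N=a^*a$.

\subsection{Drives of high order}

Let $H(\theta)=-\partial_x^2+x^2+\cos(2\pi\theta)V$, where $V$ is any symmetric differential operator with polynomial coefficients. The average is elliptic, so the FM bound holds for all times. This includes $V=x^4$, for which $H(1/2)$ is not essentially self-adjoint.

On $\mathbb C^2\otimes L^2(\R)$, take $H_0=2\pi(N+\frac k2\sigma_z)$ and $V=g\sigma_x(a^k+a^{*k})$. Since $\e^{\iu H_0}$ is a scalar, Theorem~\ref{th:classes}(b) applies. For $k=1$ this is the quantum Rabi model. For $k\ge3$ and $g\neq0$, the interaction is not $H_0$-bounded. The bound still holds for $u(t)=\e^{\iu tH_0/T}\e^{-\iu t\hat H}\psi$, for every self-adjoint extension $\hat H$ of $H_0/T+V$.

\subsection{An effective Hamiltonian without self-adjoint extensions}

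Consider the pulse sequence $(-\partial_x^2,\,x^4,\,\partial_x^2)$. Its propagator has the form $\e^{\iu s\partial_x^2}\e^{-\iu s'x^4}\e^{\iu T\partial_x^2}$ with $|s|\le T$ and $|s'|\le|t|+T$. It therefore satisfies Properties A.1--A.8 of \cite{BHLR}. Here $\mathsf F=\e^{-\iu T\partial_x^2}x^4\e^{\iu T\partial_x^2}$, so
\[
 F_1=x^4-4\iu T(x^3\partial_x+\partial_xx^3).
\]
On each half-line, the nonzero solutions of $F_1^*\xi=\pm\iu\xi$ have modulus proportional to
\[
 |x|^{-3/2}\exp\bigl(\pm1/(16Tx^2)\bigr).
\]
For the upper sign they are not square integrable. For the lower sign they are square integrable and flat at the origin. The deficiency indices are thus $0$ and $2$, and $F_1$ has no self-adjoint extension.

Nevertheless, $\e^{-\iu tx^4}$ preserves the Schwartz space. By Theorem~\ref{th:main}(ii), every weak solution for $F_1$ approximates the stroboscopic dynamics to order $T^2$ on bounded time intervals. The orbits of $\e^{-\iu tx^4}$ are unbounded in $\DD$. So for each $\gamma>0$, some drive with this average violates the FM bound on the time scale $T^{-\gamma}$.

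\subsection{Two modes and Liouville numbers}

On $L^2(\R^2)$, let $H_0=N_1+N_2$ and $A=N_1-\alpha N_2$ with $\alpha>0$. As $A$ commutes with $H_0$, every drive with average $A$ satisfies the FM bound for every $\gamma<1$. For $\gamma>1$, \emph{this remains true if and only if $\alpha$ is irrational and not a Liouville number}.

To see this, write $\lambda_n=n_1-\alpha n_2$ for the eigenvalues. If $\alpha$ is irrational and not Liouville, then $|\lambda_n-\lambda_{n'}|\ge c|n-n'|^{-k}$ for $n\ne n'$. So $f(\lambda_n)=2+|n|$ satisfies Definition~\ref{def:nonres} with $\nu$ large.

Conversely, let $A$ be nonresonant. The two topologies on $\DD$ agree, so $f(\lambda_n)$ lies between two positive powers of $|n|$ for large $|n|$. Then \eqref{eq:nonres} with $\lambda=0$ gives $|n_1-\alpha n_2|\ge|n|^{-k}$ for some $k$ and all large $|n|$. This excludes rational and Liouville values of $\alpha$.

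\end{document}
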